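# Stability under Overlapping Lower and Upper Quotas: Changes of Order √Δ Suffice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study many-to-one stable matching in which students have overlapping types and colleges have lower and upper quotas for these types. Chen, Ganian and Hamm showed that deciding whether a solution exists is $\Sigma_2^{\mathrm P}$-complete. We prove that a solution always exists after a change to the quotas that is independent of the size of the market.

Let $\Delta$ be the largest number of types of a student. Suppose that the quotas can be met, even fractionally. Then changing each quota by at most $\min\{2\Delta,O(\sqrt\Delta)\}$, and changing no capacity, yields a feasible matching with the following property: every blocking pair involves a student who cannot be released without moving someone to a worse college. This matching is stable in the sense of Aziz, Gaspers, Sun and Walsh. If lower quotas are soft, no student needs to be excepted.

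The order $\sqrt\Delta$ is optimal, and finding an outcome within the bound $2\Delta$ reduces to a problem in PPAD. We also settle the parameterized question left open by Chen et al.: with exact quotas, the problem is W[1]-hard in the number of types, even for two colleges.

## 1 Introduction

A centralized admissions system is expected to deliver two things. Its outcome should be *stable*: no student should be turned away by a college that would rather have her. It should also be *diverse*: each college should admit neither too few nor too many students of each *type*, such as a gender, a region or an income group. Types overlap, and a student counts toward the quota of every type she has. This paper determines how far the quotas must move for the two requirements to be compatible.

Table 1 shows a first obstacle.

| Student | Types | Preferences | College | Capacity | Quotas |
|---|---|---|---|---|---|
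| $u_1$ | F | $w_1\succ w_2$ | $w_1$ | 4 | none |
| $u_2$ | L | $w_1\succ w_2$ | $w_2$ | 4 | $\ge1$ F, $\ge1$ L |
| $u_3$ | F, L | $w_1\succ w_2$ | | | |
| $u_4$ | none | $w_1\succ w_2$ | | | |

*Table 1: Four students and two colleges. The types are female (F) and local (L). The colleges' rankings are arbitrary.*

Every feasible matching sends someone to $w_2$, although she prefers $w_1$ and $w_1$ has room for her. Hard lower quotas thus force us to *draft* some students. Drafting $u_3$ alone is defensible, because she can be released only by sending others to a worse college. Drafting both $u_1$ and $u_3$ is not, because $u_1$ could simply leave.

Overlap is a second obstacle. The arrival of one student can make a college want another, so stable matchings can fail to exist even without lower quotas. Aziz et al. [2019] studied a notion of stability that excuses a student whose departure would break a lower quota. Chen et al. [2020] proved that existence is $\Sigma_2^{\mathrm P}$-complete, both with and without this excuse. They asked how stability can be traded against diversity, and whether the problem is fixed-parameter tractable in the number $m$ of colleges plus the number $t$ of types.

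We give an optimal trade-off in terms of quota changes and answer the second question in the negative. Table 2 summarizes the results.

| Setting | Previously | This paper |
|---|---|---|
| Hard lower quotas | existence for one type | change $\min\{2\Delta,O(\sqrt\Delta)\}$ suffices (Th. 1) |
| Soft lower quotas | existence if each student counts for one type | change $\min\{2\Delta,O(\sqrt\Delta)\}$ suffices (Th. 2) |
| Upper quotas only | change $O(\Delta)$ suffices | change $\Theta(\sqrt\Delta)$ is optimal (Th. 1, 3) |
| Search, change $2\Delta$ | | reduces to PPAD (Th. 4) |
| Exact quotas, parameter $m+t$ | XP | W[1]-hard (Th. 5) |

*Table 2: Overview. Our existence results leave all capacities unchanged.*

We highlight three contributions.

1. We give what is, to our knowledge, the first general existence theorem for hard lower quotas on overlapping types. It excludes blocking coalitions of undrafted students as well as blocking pairs, and it drafts only students who cannot be released.
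2. We round a fractional matching with error $O(\sqrt\Delta)$ in every type count while respecting all capacities exactly. A matching lower bound holds already for two colleges.
3. We separate the exact problem from the adjusted one. The former stays hard for few colleges and types, while the latter reduces to finding a Brouwer fixed point.

### 1.1 Related Work

For laminar types and their matroidal generalizations, existence can be decided in polynomial time [Huang, 2010; Fleiner and Kamiyama, 2016]. For a single type, Krishnaa et al. [2020] showed that every feasible instance has a *relaxed stable* matching, in which the students who fill lower quotas may block. Their algorithm holds students at their places until they can be released, and our draft extends this idea. Soft lower quotas were studied by Ehlers et al. [2014] for disjoint types, and by Kurata et al. [2017] for students who count toward only one of their types. Csáji and Sun [2026] optimize diversity over the classically stable matchings, which need not come close to meeting the quotas.

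Restoring stability by small changes to the constraints goes back to Nguyen and Vohra [2018], who treated couples. The closest result to ours is by Nguyen et al. [2021]. They obtain group-stable matchings under multidimensional knapsack constraints, with a violation linear in the sparsity. Nguyen and Vohra [2019] treat bounds on proportions, and Csáji [2025] treats common upper quotas. In all these models the empty matching is feasible. With hard lower quotas it is not, and a college may have no feasible choice among its applicants. Our fixed point is modeled on that of Che et al. [2019], and the draft is what keeps it well defined.

Our $2\Delta$ bound uses iterated rounding in the style of Beck and Fiala [1981]. Our $O(\sqrt\Delta)$ bound adapts the spectral potential of Guo et al. [2026], from their algorithm for the Komlós and Beck–Fiala bounds. The weighted Gram matrix and the control of its top eigenvalue are their ideas. We use a different barrier and run one potential per college, which lets us preserve the degrees on both sides of the market. For arbitrary side constraints, preserving both sets of degrees can force a large error [Akbas and Sra, 2026]. We use that each quota concerns a single college.

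## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$. The all-ones vector and matrix are $\mathbf 1$ and $J$, and $\|\cdot\|$ is the Euclidean or spectral norm.

**Problem-Specific Terminology.** An instance has $n$ students, $m$ colleges, $t$ types and a set $E$ of mutually acceptable student-college pairs. Student $u$ has a type vector $\tau_u\in\{0,1\}^t$ with at most $\Delta$ ones, where $\Delta\ge1$. She ranks her acceptable colleges and prefers each of them to being unmatched ($\bot$). College $w$ ranks its acceptable students. It has an integer capacity $q_w$ and integer quotas $0\le\ell_w[z]\le\mathsf u_w[z]$ for each type $z$.

We treat the capacity as a type $0$ held by every student, with $\ell_w[0]=0$ and $\mathsf u_w[0]=q_w$. This type does not count toward $\Delta$. For $x\in\mathbb R^E$ we put
$$x(w,z)=\sum_u\tau_u[z]\,x_{uw}.$$

**Feasible and Stable Matchings.** A matching $M$ assigns each student to at most one acceptable college. We identify it with its incidence vector and write $M(u)$ and $M(w)$ for the partners of $u$ and $w$. A set of students is *feasible for $w$* if it meets the capacity and all quotas of $w$. A matching is *feasible* if every $M(w)$ is feasible for $w$. An instance is *fractionally feasible* if some $x\ge0$ satisfies $\sum_w x_{uw}\le1$ for all $u$ and $\ell_w[z]\le x(w,z)\le\mathsf u_w[z]$ for all $w$ and $z$.

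We use the definitions of Chen et al. [2020]. An acceptable pair $\{u,w\}$ *blocks* $M$ if $w\succ_uM(u)$ and there is a *witness* $U'\subseteq M(w)$ such that $w$ prefers $u$ to every member of $U'$ and $(M(w)\setminus U')\cup\{u\}$ is feasible for $w$. The pair *d-blocks* $M$ if, in addition, moving $u$ to $w$ and unmatching $U'$ leaves every college feasible. This is the notion of Aziz et al. [2019]. A feasible matching is *stable* if no pair blocks it.

Breaking ties destroys no blocking or d-blocking pair, so we assume strict preferences. Let $\operatorname{rank}(u,w)\ge1$ be the position of $w$ in the list of $u$. If $u$ is in position $j$ in the list of $w$, let $\operatorname{val}_w(u)=2^{n-j}$, and extend this additively to sets. A student is then worth more than all worse students together.

**Problem Variants.** A *$k$-adjustment* of an instance changes each quota by at most $k$. It keeps all capacities, and it keeps zero lower quotas at zero.

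The *applicants* of $w$ are the students in $M(w)$ and those who prefer $w$ to their assignment. A *promotion* of $M$ is a matching in which each student keeps her assignment, moves to a college she prefers, or becomes unmatched.

**Definition 1.** Let $M$ be a feasible matching and let $D$ be a set of matched students, called *drafted*. The pair $(M,D)$ is *draft-stable* if the following hold.

- **(D1)** Let $S$ be a set of applicants of a college $w$ that is feasible for $w$ and satisfies $S\cap D\subseteq M(w)$. Then $S\supseteq D\cap M(w)$ and $\operatorname{val}_w(S)\le\operatorname{val}_w(M(w))$.
- **(D2)** In every feasible promotion of $M$, every drafted student keeps her college.

By (D1), a college has drafted students only if its undrafted applicants cannot meet its quotas. Each of its drafted students is needed for a lower quota, so there are at most $\sum_z\ell_w[z]$ of them.

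**Observation 1.** *If $(M,D)$ is draft-stable, then no student outside $D$ is in a blocking pair, and no pair d-blocks $M$. If all lower quotas are zero, then $D=\emptyset$ and $M$ is stable.*

*Proof.* If $u\notin D$ blocks with $w$ and witness $U'$, then $(M(w)\setminus U')\cup\{u\}$ violates (D1). If $u\in D$ d-blocks, then the resulting matching is a feasible promotion that violates (D2). Without lower quotas, the empty matching is a feasible promotion, so $D=\emptyset$. ∎

Small adjustments cannot remove the need for a draft.

**Observation 2.** *There are feasible instances with one type and two colleges in which no $k$-adjustment with $k<n/4$ has a stable matching.*

*Proof.* Let $n$ be even, and let all students have the type and prefer $w_1$ to $w_2$. All capacities and upper quotas are $n$. The lower quota is $0$ at $w_1$ and $n/2$ at $w_2$. After the adjustment, a feasible matching sends more than $n/4$ students to $w_2$. Then $w_1$ has fewer than $n-k$ students, and any student at $w_2$ blocks with it. ∎

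## 3 How Far Must the Quotas Move?

### 3.1 General Existence

We use the following rounding lemma, which is proved in Section 3.2. The notation $x(w,z)$ extends to parallel edges by summation.

**Lemma 1.** *There is an absolute constant $C$ such that the following holds for*
$$\kappa=\min\{2\Delta,\lceil C\sqrt\Delta\rceil\}.$$
*Let $x$ assign weights in $[0,1]$ to the edges of a bipartite multigraph on the students and colleges. Then there is a $0/1$ vector $\hat x$ such that*

- *(a) $\hat x_e=0$ whenever $x_e=0$;*
- *(b) the degree of each vertex in $\hat x$ is the floor or the ceiling of its degree in $x$;*
- *(c) $|\hat x(w,z)-x(w,z)|<\kappa+1$ for every college $w$ and every $z\in[t]$.*

Our main result is the following.

**Theorem 1.** *Every fractionally feasible instance has a $\kappa$-adjustment with a draft-stable pair $(M,D)$. In particular, this adjustment has a feasible matching without d-blocking pairs.*

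If drafting is not allowed, lower quotas must be treated as targets. The *deficit* of a set of students at $w$ is the total amount by which it falls short of the lower quotas of $w$.

**Theorem 2.** *Every instance has a $\kappa$-adjustment and a matching $M$ with the following property for every college $w$. Among the sets of applicants of $w$ that respect its capacity and upper quotas, $M(w)$ has the least deficit and, subject to this, the greatest value. In particular, $M$ is feasible and stable once each lower quota that it misses is reduced to the count that it attains.*

*Proof of Theorems 1 and 2.* We call these the *hard* and the *soft* case.

**The idea.** A planner fills the colleges fractionally. It may admit a student to the extent that she is not drafted or placed at a better college. It may also draft her at a high cost. The draft keeps the planner's problem feasible whichever students are available, so there is a fixed point. We round this point and move every tight quota to the rounded count. An improvement of the rounded solution would then give a direction that improves the fractional one.

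**The program.** For $y\in[0,1]^E$, the program $P(y)$ has variables $v,c\in\mathbb R^E_{\ge0}$ for voluntary admissions and drafts. Its constraints are:

- **(P1)** $v\le y$.
- **(P2)** $\sum_wc_{uw}\le1$ for every student $u$.
- **(P3)** $(v+c)(w,z)\le\mathsf u_w[z]$ for all $w$ and $0\le z\le t$.
- **(P4)** In the hard case, $(v+c)(w,z)\ge\ell_w[z]$ for all $w$ and $z$. In the soft case, $c=0$.

Put $\Omega=1+\sum_{(u,w)\in E}\operatorname{val}_w(u)$. The program maximizes
$$\Psi(v,c)=\sum_{(u,w)}\operatorname{val}_w(u)\,v_{uw}-\Omega\sum_{(u,w)}\operatorname{rank}(u,w)\,c_{uw}-\Omega\sum_{w,z}\max\{0,\ell_w[z]-(v+c)(w,z)\}.$$
Introducing a variable in $[0,\ell_w[z]]$ for each maximum turns this into a linear program with a bounded feasible region. It is feasible for every $y$. Indeed, take $v=0$, and let $c$ be a fractional feasible matching in the hard case and $0$ in the soft case.

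**Claim 1.** *There are $y$ and an optimal solution $(v,c)$ of $P(y)$ such that $\sum_w(v_{uw}+c_{uw})\le1$ for every $u$, and*
$$y_{uw}=1-\sum_{w'}c_{uw'}-\sum_{w'\succ_uw}v_{uw'}\qquad\text{for all }(u,w)\in E.\tag{1}$$

*Proof of Claim 1.* Write the program in standard form with slack variables. Only the right-hand side depends on $y$, and it does so affinely. Add $(\varepsilon,\varepsilon^2,\dots)$ to the objective vector. For sufficiently small $\varepsilon>0$, no basis has a nonbasic variable of reduced cost zero, and all previously nonzero reduced costs keep their signs. So for each $y$ the perturbed program has a unique optimum, which is also optimal for $P(y)$.

Each dual feasible basis is optimal on a polytope of values of $y$, and the optimum is affine on that polytope. These finitely many polytopes cover $[0,1]^E$. Hence the optimum is continuous in $y$.

Let $\Gamma(y)_{uw}$ be the maximum of $0$ and the right side of (1), evaluated at this optimum. By Brouwer's theorem, $\Gamma$ has a fixed point $y$. Fix a student $u$. If all $v_{uw}$ vanish, her total weight is at most $1$ by (P2). Otherwise let $w$ be her worst college with $v_{uw}>0$. Then $0<v_{uw}\le\Gamma(y)_{uw}$, which again bounds her total weight by $1$. So the right side of (1) is nonnegative for all pairs, and (1) holds. ⋄

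**The matching and the quotas.** Give each acceptable pair two parallel edges, with weights $v_{uw}$ and $c_{uw}$. Lemma 1 yields $0/1$ vectors $(\hat v,\hat c)$. By (b), $M=\hat v+\hat c$ is a matching. Let $D$ be the set of students matched by $\hat c$.

Put $x=v+c$ and define
$$\mathsf u'_w[z]=\begin{cases}M(w,z)&\text{if }x(w,z)=\mathsf u_w[z],\\ \max\{\mathsf u_w[z],M(w,z)\}&\text{otherwise,}\end{cases}$$
$$\ell'_w[z]=\begin{cases}M(w,z)&\text{if }x(w,z)=\ell_w[z],\\ \min\{\ell_w[z],M(w,z)\}&\text{if }x(w,z)>\ell_w[z],\\ \max\{\ell_w[z],M(w,z)\}&\text{if }x(w,z)<\ell_w[z].\end{cases}$$
In every case $\ell'_w[z]\le\mathsf u'_w[z]$. Each quota changes by an integer of absolute value at most $|M(w,z)-x(w,z)|$, hence by at most $\kappa$. Capacities are unchanged by (b), and zero lower quotas stay zero by (a). So this is a $\kappa$-adjustment. The matching $M$ respects its upper quotas, and in the hard case also its lower quotas.

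Let $\Psi'$ be the objective with the adjusted quotas. Call a pair $(v',c')$ of $0/1$ vectors an *alternative* if it satisfies (P2)–(P4) for the adjusted quotas, and $v'_{uw}=1$ only if $u$ is an undrafted applicant of $w$. We do not require $v'+c'$ to be a matching.

**Claim 2.** *Every alternative satisfies $\Psi'(v',c')\le\Psi'(\hat v,\hat c)$.*

*Proof of Claim 2.* Consider the point $(v,c)+\eta\,(v'-\hat v,\,c'-\hat c)$, and put $d=v'+c'-M$. We check that this point is feasible for $P(y)$ when $\eta>0$ is small.

A coordinate decreases only if its rounded value is $1$. It is then positive by (a), so nonnegativity is preserved.

If $v_{uw}$ increases, then $u\notin D$ and $w\succ_uM(u)$. If $u$ is unmatched, her total weight is less than $1$ by (b). Otherwise she has positive $v$-weight at the worse college $M(u)$. In both cases (1) gives $v_{uw}<y_{uw}$, so (P1) is preserved.

If (P2) is tight for $u$, then $u\in D$ by (a) and (b). Thus $\sum_wc'_{uw}\le1=\sum_w\hat c_{uw}$, and (P2) is preserved.

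If an upper quota is tight at $x$, its adjusted value is $M(w,z)$, so $d(w,z)\le0$. In the hard case, a tight lower quota gives $d(w,z)\ge0$ in the same way. In the soft case, $c'=\hat c=0$. So (P3) and (P4) are preserved.

By optimality, the one-sided derivative of $\Psi$ in this direction is at most $0$. It remains to show that this derivative is at least $\Psi'(v',c')-\Psi'(\hat v,\hat c)$. The linear terms agree. For the deficit term of a fixed $(w,z)$, omit the indices. We need its derivative to be at most
$$\max\{0,\ell'-M-d\}-\max\{0,\ell'-M\}.$$
If $x=\ell$, both sides equal $\max\{0,-d\}$. If $x>\ell$, the derivative is $0$ and $\ell'\le M$. If $x<\ell$, the derivative is $-d$ and $\ell'\ge M$. The inequality holds in each case. ⋄

**The hard case.** Here every alternative has deficit zero. Since $\Omega$ exceeds the total value, Claim 2 shows that no alternative has a smaller rank sum $\sum\operatorname{rank}(u,w)c'_{uw}$ than $(\hat v,\hat c)$.

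For (D1), take $S$ and $w$ as in the definition. Leave all other colleges unchanged. At $w$, put $S\cap D$ into $c'$ and $S\setminus D$ into $v'$. This is an alternative. Its rank sum would be smaller if $S$ omitted a drafted member of $M(w)$, so $S\supseteq D\cap M(w)$. Claim 2 now gives $\operatorname{val}_w(S)\le\operatorname{val}_w(M(w))$.

For (D2), take a feasible promotion. Put its pairs with drafted students into $c'$ and its other pairs into $v'$. This is an alternative. No drafted student contributes more to the rank sum than before, and one who leaves her college contributes less. Hence none leaves.

**The soft case.** Here $D=\emptyset$. Replacing $M(w)$ by any set of applicants that respects the capacity and upper quotas gives an alternative. Deficits are integers and $\Omega$ exceeds the total value, so Claim 2 gives the stated optimality. After the missed lower quotas are reduced, a blocking pair would yield a set with no larger deficit and greater value. So there is none. ∎

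If the quotas leave some room, the original ones can be met exactly. Apply Theorem 1 to the tightened instance in the following statement.

**Corollary 1.** *Suppose that an instance stays fractionally feasible when each positive lower quota is raised by $\kappa$ and each upper quota for a type in $[t]$ is reduced by $\kappa$. Then some matching is feasible for the original instance and draft-stable for quotas that are at most $2\kappa$ tighter.*

### 3.2 Rounding with Exact Capacities

*Proof of Lemma 1.* Call the input $x^0$. At each vertex of nonintegral degree, add a half-edge whose weight raises the degree to its ceiling. Half-edges have no types. We keep all degrees fixed from now on, which will give (b).

We proceed in phases. The edges that are fractional at the start of a phase are *active*, and all other edges are frozen, which will give (a). Since degrees are integers, a vertex with an active edge has at least two.

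In each phase, every college has an *invariant* that the current point satisfies. Let $K$ be the set of points in the unit cube that agree with the current point on the frozen edges, have the prescribed degrees, and satisfy all invariants. The set $K$ will be compact. For a college $w$ with $s>0$ active edges, we will establish the following property.

> $(\ast)$ Let $x\in K$ be fractional on all active edges. There are at most $s/2-1$ homogeneous linear equations on the active edges at $w$ such that, for every solution $h$, the point $x+\eta h$ satisfies the invariant of $w$ whenever $|\eta|$ is small enough.

Move to a point $x\in K$ that minimizes $\sum_ex_e(1-x_e)$. We claim that some active edge is now integral.

Suppose not. Impose the equations of $(\ast)$, together with one degree equation for each vertex that has active edges. Each vertex contributes at most half as many equations as it has active edges. If a half-edge is active, there are fewer equations than active edges. Otherwise the degree equations are dependent, because those of the students and those of the colleges have the same sum.

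In both cases there is a solution $h\ne0$. Then $x\pm\eta h\in K$ for small $\eta$, contradicting the strict concavity of the objective. So every phase freezes an edge, and the process ends at an integral point.

It remains to give invariants for the two bounds. Fix a college $w$ with $s$ active edges. For $z\in[t]$, let $p_z$ be the indicator vector of its active edges of type $z$, and let $a_z$ be their number. Thus $\sum_za_z\le\Delta s$. Write $\operatorname{err}_z(x)=x(w,z)-x^0(w,z)$.

**The bound $2\Delta$.** The invariant is that $\operatorname{err}_z=0$ whenever $a_z\ge2\Delta+2$. If there is such a type, then $s\ge2\Delta+2$, and the number of such types is at most
$$\frac{\Delta s}{2\Delta+2}\le\frac s2-1.$$
This proves $(\ast)$. Once $a_z\le2\Delta+1$, the count of type $z$ changes by less than $2\Delta+1$ in all later phases together.

**The bound $O(\sqrt\Delta)$.** Put $\gamma=800$. A type is *small* if $a_z\le2\gamma^2$. Any other type is *large* if $a_z>16\Delta$, and *medium* otherwise. For each medium type $z$ and sign $\sigma=\pm1$, we introduce a *barrier* $i=(z,\sigma)$ with $p_i=p_z$, $a_i=a_z$ and
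$$S_i(x)=5\gamma\sqrt\Delta-\sigma\operatorname{err}_z(x)-\gamma\varphi_z(x),\qquad \varphi_z(x)=\Big(\gamma^2+\sum_ep_z[e]\,x_e(1-x_e)\Big)^{1/2}.$$
Note that $\gamma\le\varphi_z\le\sqrt{a_z}$. Define the $s\times s$ matrices
$$A=\sum_iS_i^{-4}p_ip_i^{\mathsf T},\qquad N=A+\frac1{64\Delta}\sum_{z\text{ large}}\operatorname{diag}(p_z)+\theta J,$$
where $1/\theta$ is $128$ times the total number of edges and half-edges. Then $N-A$ is positive semidefinite and has norm at most $3/128$.

The invariant consists of three conditions:
$$\operatorname{err}_z=0\ \text{ for large }z,\qquad S_i\ge1\ \text{ for all }i,\qquad\lambda_{\max}(N)\le1/16.$$
These define a closed set. On this set $S_i^{-4}\le1/16$, so in fact $S_i\ge2$.

**Claim 3.** *The invariant holds initially and carries over from each phase to the next.*

*Proof of Claim 3.* Integral edges contribute nothing to $\varphi_z$. So freezing edges leaves each $S_i$ unchanged and replaces $N$ by a principal submatrix. When a type becomes small, positive semidefinite terms are removed.

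When a large type becomes medium, it has $\operatorname{err}_z=0$ and $\varphi_z\le4\sqrt\Delta$. Its two barriers therefore satisfy $S_i\ge\gamma\sqrt\Delta$. In the positive semidefinite order, their terms sum to at most
$$2\gamma^{-4}\Delta^{-2}p_zp_z^{\mathsf T}\preceq32\gamma^{-4}\Delta^{-1}\operatorname{diag}(p_z)\preceq\frac1{64\Delta}\operatorname{diag}(p_z),$$
which is the term they replace. The same estimate gives $\lambda_{\max}(N)\le3/128$ at $x^0$. ⋄

The invariant keeps $|\operatorname{err}_z|<5\gamma\sqrt\Delta$ until $z$ becomes small. Afterwards the count changes by less than $2\gamma^2$. Thus (c) holds with $C=5\gamma+2\gamma^2$, once we prove the next claim.

**Claim 4.** *The invariant has property $(\ast)$.*

*Proof of Claim 4.* If all types are small, no equations are needed. Otherwise $s\ge4$, and it suffices to use four groups of at most $s/16$ equations each. Primes denote derivatives in $\eta$ at $\eta=0$ along $x+\eta h$. All first derivatives are linear in $h$.

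*Group 1.* Require $p_z^{\mathsf T}h=0$ for each large type. There are at most $s/16$ large types.

If $L=\lambda_{\max}(N)<1/16$, continuity now finishes the proof. So assume $L=1/16$. Since $N$ has positive entries, $L$ is a simple eigenvalue with a positive unit eigenvector $\psi$, and it depends smoothly on $\eta$. Moreover,
$$\sum_iS_i^{-4}a_i^2=\mathbf 1^{\mathsf T}A\mathbf 1\le s/16.\tag{2}$$

*Group 2.* Require $S_i'=0$ for each barrier with $S_i<\sqrt{a_i}$. By (2), there are at most $s/16$ such barriers.

*Group 3.* Require $A'\psi$ to be orthogonal to all eigenvectors of $N$ with eigenvalue at least $1/32$. By (2) and $a_i>2\gamma^2$, the trace of $A$ is at most $s/(32\gamma^2)$. So $A$ has at most $4s/\gamma^2$ eigenvalues that are at least $1/128$. Since $\|N-A\|\le3/128$, Weyl's inequality bounds the number of equations by $4s/\gamma^2\le s/16$.

Group 3 gives $L'=\psi^{\mathsf T}A'\psi=0$. Let $(\lambda_j,\psi_j)$ range over the other eigenpairs of $N$. The second-order perturbation formula for a simple eigenvalue and Group 3 give
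$$L''=\psi^{\mathsf T}A''\psi+2\sum_j\frac{(\psi_j^{\mathsf T}A'\psi)^2}{L-\lambda_j}\le\psi^{\mathsf T}A''\psi+64\|A'\psi\|^2.$$
The matrix with columns $S_i^{-2}p_i$ has squared norm $\|A\|\le1/16$. Also,
$$A'\psi=\sum_i\big(-4S_i^{-3}S_i'\,p_i^{\mathsf T}\psi\big)\,S_i^{-2}p_i.$$
Hence $\|A'\psi\|^2\le\sum_iS_i^{-6}(S_i')^2(p_i^{\mathsf T}\psi)^2$. Using $(S^{-4})''=20S^{-6}(S')^2-4S^{-5}S''$, we obtain
$$L''\le\sum_i(p_i^{\mathsf T}\psi)^2\big(84\,S_i^{-6}(S_i')^2-4\,S_i^{-5}S_i''\big).\tag{3}$$

Differentiating $S_i$ and using $\gamma\le\varphi_z\le\sqrt{a_z}$ gives
$$S_i''\ge\frac{\gamma}{\sqrt{a_i}}\,h^{\mathsf T}\operatorname{diag}(p_i)\,h,\qquad\Big|\frac{\partial S_i}{\partial x_e}\Big|\le\frac32\,p_i[e].$$
Put $\mu_i=(p_i^{\mathsf T}\psi)^2S_i^{-5}/\sqrt{a_i}>0$, and let
$$Q=\sum_i\mu_i\nabla S_i\nabla S_i^{\mathsf T},\qquad R=\sum_i\mu_i\operatorname{diag}(p_i).$$
By Group 2, each barrier has $S_i\ge\sqrt{a_i}$ or $S_i'=0$. So (3) implies
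$$L''\le84\,h^{\mathsf T}Qh-4\gamma\,h^{\mathsf T}Rh.$$

*Group 4.* Restrict $Q$ and $R$ to the edges with $R_{ee}>0$, outside of which $Q$ vanishes. Since $Q_{ee}\le\frac94R_{ee}$, the matrix $R^{-1/2}QR^{-1/2}$ has trace at most $9s/4$. It therefore has at most $s/16$ eigenvalues above $36$. Require $R^{1/2}h$ to be orthogonal to their eigenvectors.

Now $h^{\mathsf T}Qh\le36\,h^{\mathsf T}Rh$, and so
$$L''\le(3024-3200)\,h^{\mathsf T}Rh.$$
If $h^{\mathsf T}Rh>0$, then $L'=0$ and $L''<0$, so $L\le1/16$ for small $|\eta|$. Otherwise $h$ vanishes on all edges of medium types, and $N$ does not change. The conditions $S_i\ge1$ persist by continuity. ⋄

Using the better of the two invariants completes the proof of Lemma 1. ∎

### 3.3 A Matching Lower Bound

The order $\sqrt\Delta$ cannot be improved. This holds even without lower quotas, where feasibility is trivial and draft-stability implies stability.

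**Theorem 3.** *For every prime $r_0\equiv3\pmod4$, there is an instance with two colleges, no lower quotas, $t=3r_0$ and $\Delta=(r_0+1)/2$ in which no $k$-adjustment with $k<\sqrt{2\Delta}/12$ has a stable matching.*

*Proof.* We make every stable matching encode an approximate integer solution of a linear system whose exact solution is half-integral.

For $i,j\in[r_0]$, let $T_{ij}=1$ if $j-i$ is a nonzero square modulo $r_0$, and let $T_{ij}=0$ otherwise. This is the Paley tournament. Its row sums equal the odd number $r=(r_0-1)/2$, and
$$T+T^{\mathsf T}=J-I,\qquad(I+T)^{\mathsf T}(I+T)=\frac{r_0+1}4(I+J).\tag{4}$$
Put $P=r_0+2$, which is odd and larger than $k$.

**The students.** For each $i\in[r_0]$ there are three types $A_i,B_i,C_i$ and three groups of students.

| Group | Size | Types | Preferences |
|---|---|---|---|
| $X_i$ | $P$ | $C_i$ and all $A_j$ with $T_{ji}=1$ | $w_2\succ w_1$ |
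| $Y_i$ | $(r+2)P$ | $A_i,B_i$ | $w_1\succ w_2$ |
| $Z_i$ | $(r+4)P$ | $B_i,C_i$ | $w_2$ |

**The colleges.** College $w_1$ ranks all $X$-students above all $Y$-students. It has upper quota $(r+1)P$ for each $A_i$. College $w_2$ ranks the $Y$-students first, then the $Z$-students, then the $X$-students. It has upper quota $(r+3)P$ for each $B_i$ and $(r+5)P/2$ for each $C_i$. All other upper quotas and both capacities are $n+P$, so they never bind.

**Correctness.** Suppose that a $k$-adjustment has a stable matching. Let $\alpha_i,\beta_i,\chi_i$ be the adjusted quotas for $A_i,B_i,C_i$, and let $x_i$ be the number of students from $X_i$ at $w_1$. Stability has the following consequences.

1. No $X$-student is unmatched. Since $\alpha_j\ge rP$ for all $j$, she would block with $w_1$, with all its $Y$-students as the witness.
2. College $w_1$ has exactly $f_i=\alpha_i-(Tx)_i$ students from $Y_i$. Since $|Y_i|\ge\alpha_i$, a smaller number would let a student of $Y_i$ block with the empty witness.
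3. The other students of $Y_i$ are at $w_2$. Since $\beta_i\ge|Y_i|$, an unmatched one would block by displacing all $Z$- and $X$-students.
4. College $w_2$ has exactly $g_i=\min\{\beta_i-|Y_i|+f_i,\ \chi_i\}$ students from $Z_i$. Since $|Z_i|\ge\beta_i$, a smaller number would let a student of $Z_i$ block by displacing all $X$-students.
5. College $w_2$ has exactly $\min\{P,\chi_i-g_i\}$ students from $X_i$. A smaller number would let a student of $X_i$ block with the empty witness.

Substituting, $x_i$ is the point of $[0,P]$ closest to
$$(r+1)P/2+e_i-(Tx)_i.$$
Here $e_i$ is a signed sum of three quota changes, so $|e_i|\le3k$.

Put $\delta=x-(P/2)\mathbf 1$ and $b=e-(I+T)\delta$. Then $b_i=0$ if $0<x_i<P$. Moreover, $b_i\ge0$ if $x_i=P$, and $b_i\le0$ if $x_i=0$. Thus $\delta^{\mathsf T}b\ge0$, and (4) gives
$$\delta^{\mathsf T}e\ge\delta^{\mathsf T}(I+T)\delta\ge\|\delta\|^2/2.$$
Since $k<\sqrt{r_0+1}/12$, it follows that $\|\delta\|\le2\|e\|\le6k\sqrt{r_0}<P/2$. So every $x_i$ lies strictly between $0$ and $P$, and $e=(I+T)\delta$.

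As $P$ is odd, $|\delta_i|\ge1/2$ for all $i$. By (4),
$$9k^2r_0\ge\|e\|^2\ge\frac{r_0+1}4\cdot\frac{r_0}4.$$
This contradicts $k<\sqrt{r_0+1}/12$. ∎

## 4 Algorithmic Results

### 4.1 Finding an Adjusted Outcome

Even checking the stability of a given matching is coNP-hard [Chen et al., 2020, Proposition 1]. Our construction never needs this check, because the fractional fixed point certifies its outcome.

We use the following fact [Papadimitriou, 1994; Etessami and Yannakakis, 2010]. Let $\Gamma$ be a polynomial-time computable map from a unit cube to itself, with a Lipschitz constant given in binary. Given $\varepsilon>0$ in binary, finding $y$ with $\|\Gamma(y)-y\|_\infty\le\varepsilon$ is in PPAD.

**Theorem 4.** *With $2\Delta$ in place of $\kappa$, finding the outcomes of Theorems 1 and 2 reduces in polynomial time to a problem in PPAD.*

*Proof.* By Cramer's rule, the perturbation in Claim 1 can be chosen with polynomially many bits. Given $y$, linear programming finds an optimal basis and the value $\Gamma(y)$. This basis and the signs of the right sides of (1) determine a polytope $\Pi\ni y$ on which $\Gamma$ is affine.

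All these polytopes and affine maps have encoding length bounded by one polynomial in the size of the instance. Since $\Gamma$ is continuous, it has a Lipschitz constant with polynomially many bits. Furthermore, on each $\Pi$ the minimum of $\|\Gamma(y)-y\|_\infty$ is the value of a linear program of polynomial size. It is therefore either zero or larger than $2^{-p}$, for a polynomially bounded $p$ that does not depend on $\Pi$.

Find a $2^{-p}$-approximate fixed point and solve this linear program on its polytope. The result is an exact fixed point.

For the bound $2\Delta$, the set $K$ in each rounding phase is a polytope of polynomial encoding length. By the argument in Lemma 1, each of its vertices has an integral active edge. So the rounding takes polynomial time, and so does the computation of the adjusted quotas. ∎

### 4.2 Exact Quotas with Few Colleges and Types

Chen et al. [2020] decide the existence of a stable matching in polynomial time for fixed $m+t$. The degree of their polynomial depends on $m$ and $t$. We show that this dependence is unavoidable unless FPT = W[1].

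**Theorem 5.** *Deciding whether a feasible and stable matching exists is W[1]-hard parameterized by $t$, even if $m=2$ and there are no ties.*

*Proof.* We reduce from Multicolored Clique, which is W[1]-hard in the number $k$ of colors [Cygan et al., 2015]. Identify the vertices with $1,\dots,R$.

Form one *group* for each color, whose *items* are its vertices. Form one group for each pair of colors, whose items are the edges between them. We may assume that no group is empty.

Each item has a vector indexed by the ordered pairs of distinct colors. A vertex $a$ of color $i$ has entry $a$ at every $(i,j)$. An edge between $a$ of color $i$ and $b$ of color $j$ has entry $R-a$ at $(i,j)$ and entry $R-b$ at $(j,i)$. All other entries are zero. A multicolored clique exists if and only if we can choose one item per group so that the vectors sum to $R\mathbf 1$.

**The students.** Consider a group $g$ with $n_g$ items. Create two *sequences* of students, each with one *block* of $2R$ students per item. One sequence lists the items in increasing order, and the other in decreasing order.

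In each block, the first $R$ students have a type $F_g$, and the last $R$ have a type $L_g$. Each coordinate $z$ is also a type. If the item has entry $a$ at $z$, then the first $a$ students of its block have type $z$.

For each sequence $X_\sigma$, add a set $Y_\sigma$ of $|X_\sigma|$ further students. All students in $X_\sigma\cup Y_\sigma$ have a type $\sigma$, and those in $Y_\sigma$ have no other type. Thus $t=O(k^2)$. The $X$-students prefer $w_1$ to $w_2$, and the $Y$-students prefer $w_2$ to $w_1$.

**The colleges.** College $w_1$ ranks all $Y$-students above all $X$-students, and within a sequence it prefers later students. College $w_2$ ranks all $X$-students above all $Y$-students. The remaining comparisons are arbitrary.

Both colleges require exactly $|X_\sigma|$ students of each type $\sigma$. College $w_2$ also requires exactly $R(n_g+1)$ students of each of the types $F_g$ and $L_g$. For each coordinate $z$, it requires exactly $R$ plus the sum of the $z$-entries of all items. No other quota or capacity binds.

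**Correctness.** Let $M$ be feasible and stable. The quotas for the types $\sigma$ force every student to be matched. If a student of $X_\sigma$ is at $w_2$ while an earlier one is at $w_1$, then the former blocks with $w_1$ by replacing the latter. So $w_2$ receives a prefix of each sequence.

Every such prefix has at least as many students of type $F_g$ as of type $L_g$, with equality exactly when it consists of whole blocks. The quotas for these two types therefore force the two prefixes of $g$ to consist of whole blocks, $n_g+1$ in total. They cover one item of $g$ twice and every other item once. By the coordinate quotas, the vectors of the doubly covered items sum to $R\mathbf 1$.

Conversely, take a choice of items whose vectors sum to $R\mathbf 1$. Send to $w_2$ the prefixes that end with the blocks of the chosen items. Fill its quota for each type $\sigma$ with its most preferred students of $Y_\sigma$, and send everyone else to $w_1$. This matching is feasible.

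A blocking student of type $\sigma$ would have to displace another student of type $\sigma$. But if a student is not at her first choice, then that college prefers all its assigned students of type $\sigma$ to her. So the matching is stable. ∎

## 5 Conclusion

Overlapping lower and upper quotas can always be reconciled with stability, apart from drafts that cannot be undone without moving someone to a worse college. The required change to each quota is $\Theta(\sqrt\Delta)$ in the worst case, and no capacity has to change. Our constant $C$ is large, so $2\Delta$ is the useful bound for realistic values of $\Delta$. For example, when students are classified by gender and region, no quota moves by more than four, however large the market is.

We do not give a polynomial-time algorithm. The analogous search problem for couples is PPAD-hard [Csáji, 2026], so efficient algorithms may need further structure in the preferences. Our draft is minimal in the sense of (D1) and (D2), but it need not be the smallest among all outcomes, and we have not considered incentives. It would also be interesting to determine the optimal change for $\Delta=2$.
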